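\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{{\rm size}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Bayesian Nets with $r$ States Need\\
Binary Decision Diagrams of Size $2^{(1-1/r)n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Every Binary Decision Diagram (BDD) is a Bayesian net with deterministic
nodes. Our aim is to find the cost of going back from a net to a BDD. For a
chain or a star with $n$ Boolean inputs and $r$ hidden states, we prove that
the worst-case size of the best ordered BDD is $\Theta(2^{(1-1/r)n})$, for
every fixed $r\geq2$. The case $r=2$ closes a gap for linear threshold
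functions that dates from 1997. For binary nets of treewidth $k$, the
coefficient of $n$ in the exponent is $1-\Theta(2^{-k})$. For $r=2$, the
lower bound holds, up to a polynomial factor, even for DNNF circuits.

\newpage

Our aim in this article is to measure how much smaller a Bayesian net can be
than every BDD\cite{bryant} for the same Boolean function. Tucci\cite{tucci}
observed that BDDs are Bayesian nets whose transition probabilities are 0 or 1.
We prove a sharp converse. Once fractional probabilities are allowed, a chain
of $r$-state nodes can be replaced by a BDD of size $O(2^{(1-1/r)n})$, and in
general by no BDD of smaller order, however the variables are arranged.

The closest earlier results concern $r=2$, that is, naive Bayes classifiers
and linear threshold functions. The upper bound $O(2^{n/2})$ is
known\cite{hosaka}\cite{chan}. Ref.\cite{hosaka} matches it for a prescribed
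variable order. For the best order, it proves a lower bound
$2^{\Omega(\sqrt n)}$, which Ref.\cite{takenaga} raises to
$2^{\Omega(n^{1-\eps})}$. For the more general DNNF circuits, the known lower
bound is $2^{\Omega(\sqrt n)}$\cite{decolnet}. Our hard examples have random
weights, an idea used by Chv\'atal to prove exponential lower bounds for
knapsack algorithms\cite{chvatal}. We know of no earlier work that determines
the exponent under the best order, for any $r\geq 2$.

Write $Bool=\{0,1\}$. As in Ref.\cite{tucci}, the nodes of a net are
underlined. For $x\in Bool^n$ and $T\subseteq\{1,\ldots,n\}$, let $x_T$ be
the part of $x$ indexed by $T$. The Euclidean norm, the maximum norm and the
volume are written $|\xi|$, $|\xi|_\infty$ and ${\rm vol}(B)$. Asymptotic
notation refers to $n\to\infty$ with $r$ (or the treewidth) fixed.

All our BDDs are ordered, and $\size(f)$ is the least number of nodes in a BDD
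for $f:Bool^n\to Bool$, over all variable orders. If $S$ is the complement of
$T$, a {\it subfunction on $T$} is a function of $x_T$ obtained from $f$ by
fixing $x_S$. We use two standard facts. A BDD that reads $T$ last has a
separate node for each subfunction on $T$. Conversely, for any order, one node
for each subfunction on each final segment of the order suffices.

A net can take its input either as parameters or as evidence.

An {\it $r$-state chain} is a net
$\ul a_0\to\ul a_1\to\cdots\to\ul a_n$ whose nodes have at most $r$ states.
The transition table of $\ul a_i$ depends on the parameter $x_i$, like that of
an if-then-else node of Ref.\cite{tucci}. Given a set $F$ of accepting states
and a threshold $\theta$, the chain defines
\begin{equation}
f(x)=1\iff P(\ul a_n\in F)\geq\theta\;.
\end{equation}
Chains with deterministic tables are exactly the layered BDDs of width at most
$r$ that read $x_1,\ldots,x_n$ in turn. General chains are the nonuniform
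version of probabilistic automata\cite{fijalkow}.

A {\it classifier} is a net with Boolean feature nodes
$\ul x_1,\ldots,\ul x_n$, a Boolean class node $\ul c$, and possibly hidden
nodes. It defines
\begin{equation}
f(x)=1\iff P(\ul c=1,x)\geq\theta P(x)\;.
\end{equation}
An {\it $r$-state star} is a classifier with one hidden node $\ul a$, having
$r$ states, and with arrows $\ul c\to\ul a$ and $\ul a\to\ul x_i$ for all $i$.
A naive Bayes classifier is a 2-state star with $\ul a=\ul c$.

As an example, take a 2-state chain that starts in state 1 and never leaves
state 0. At steps $1,2,3$, let it remain in state 1 with probabilities
$2^{x_1-1}$, $2^{x_2-1}$, $4^{x_3-1}$. Then
$P(\ul a_3=1)=2^{x_1+x_2+2x_3-4}$, which is at least $1/2$ exactly when
$(x_1\vee x_2)\wedge x_3$ is true.

\begin{theorem}\label{th:main}
Fix $r\geq2$.

(a) Every $f:Bool^n\to Bool$ defined by an $r$-state chain or an $r$-state
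star has $\size(f)=O(2^{(1-1/r)n})$.

(b) For every $n$ there is an $f:Bool^n\to Bool$, defined both by an $r$-state
chain and by an $r$-state star, with $\size(f)=\Omega(2^{(1-1/r)n})$. All
probabilities and thresholds in the two nets can be taken to be rational
numbers of $O(n)$ bits.
\end{theorem}

Part (a) extends the counting argument of Refs.\cite{hosaka}\cite{chan} by
means of the classical bound on the faces of a hyperplane arrangement.

\begin{lemma}\label{lem:count}
Suppose that $f(x)=1$ if and only if $\alpha(x_S)\cdot\beta(x_T)\geq0$, where
$\alpha$ and $\beta$ take values in $\R^q$. Then $f$ has at most
$3(2^{|T|+1}+1)^{q-1}$ subfunctions on $T$.
\end{lemma}

\begin{proof}
Let $s(N,\ell)$ be the largest number of sign patterns in $\{-,0,+\}^N$ taken
by $N$ affine functions on $\R^\ell$. Each pattern is taken on a convex set. A
further function splits such a set only if its zero hyperplane meets the set,
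and then into at most three parts. So
$s(N,\ell)\leq s(N-1,\ell)+2s(N-1,\ell-1)$, and induction gives
$s(N,\ell)\leq(2N+1)^\ell$. Scale $\alpha$ by a positive number so that its
last coordinate is $-1$, $0$ or $1$. In each of these three cases, the
subfunction is determined by the signs of $2^{|T|}$ affine functions of the
other $q-1$ coordinates.
\end{proof}

\noindent{\it Proof of Theorem \ref{th:main}(a).}
Let $T$ consist of the last $k$ indices. For a chain, take
$\alpha_a=P(\ul a_{n-k}=a)$ and
$\beta_a=P(\ul a_n\in F\,|\,\ul a_{n-k}=a)-\theta$. For a star, take
$\alpha_a=[P(\ul c=1,a)-\theta P(a)]P(x_S|a)$ and $\beta_a=P(x_T|a)$.
Lemma \ref{lem:count} applies with $q=r$, so
\begin{equation}
\size(f)\leq\sum_{k=0}^n\min\{2^{n-k},\,3(2^{k+1}+1)^{r-1}\}\;.
\end{equation}
Split the sum at $k=n/r$. Each part is bounded by a geometric series with sum
$O(2^{(1-1/r)n})$.\hfill$\Box$\medskip

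For part (b), put $d=r-1$ and $s_i=(-1)^{x_i}$. Choose vectors
$w_1,\ldots,w_n\in\R^d$ whose entries $w_{ij}$ are independent Gaussians of
mean 0 and variance $1/n$. We write $\Pr$ and $\E$ for this choice, and keep
$P$ for probabilities inside a net. Define
\begin{equation}\label{eq:f}
L(x)=\sum_{i=1}^n s_iw_i\;,\qquad
\Lambda(\zeta)=\ln\sum_{j=1}^d e^{\zeta_j}\;,\qquad
f_w(x)=1\iff\Lambda(L(x))\leq0\;.
\end{equation}

To obtain $f_w$ from a star, give $\ul a$ the states $0,\ldots,d$, put
$w_{i0}=0$, and let
\begin{equation}
P(\ul a=j)=\lambda\prod_{i}2\cosh w_{ij}\;,\qquad
P(x_i|\ul a=j)=\frac{e^{s_iw_{ij}}}{2\cosh w_{ij}}\;,
\end{equation}
where $\lambda$ normalizes. Choose the tables of $\ul c$ and $\ul a$ so that
$\ul c=1$ exactly when $\ul a=0$. Then
\begin{equation}\label{eq:star}
P(\ul c=1,x)-\tfrac12P(x)=\tfrac{\lambda}{2}\,\big(1-e^{\Lambda(L(x))}\big)\;.
\end{equation}

To obtain $f_w$ from a chain, start in state $j\in\{1,\ldots,d\}$ with
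probability $\lambda'\prod_ie^{|w_{ij}|}$, where $\lambda'$ normalizes. At
step $i$, stay in state $j$ with probability $e^{s_iw_{ij}-|w_{ij}|}$.
Otherwise move to state 0 and remain there. Then
\begin{equation}\label{eq:chain}
P(\ul a_n=0)-(1-\lambda')=\lambda'\big(1-e^{\Lambda(L(x))}\big)\;.
\end{equation}

We will show that the sets of signed sums
\begin{equation}
V_T=\Big\{\sum_{i\in T}s_iw_i\;:\;s_i=\pm1\Big\}
\end{equation}
are about as evenly spread as their cardinality permits. The variable order may
depend on $w$, so this must hold for exponentially many $T$ at once. We get the
necessary failure probability from a moment of order proportional to $n$.
First we need a crude estimate. Call $T$ {\it large} if $|T|\geq n/(2r)$, and
put $R=2^{(d+2)n}$.

\begin{lemma}\label{lem:G}
There is a constant $\kappa\in(0,1)$, depending only on $r$, for which the
following event $G$ has probability $1-o(1)$:
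\begin{equation}\label{eq:G1}
\sum_{i=1}^n|w_i|^2\leq2d\;,\qquad\sum_{i=1}^n|w_i|^4\leq n^{-1/2}\;,
\end{equation}
and, for all large $T$ and all $\xi\in\R^d$ with $1\leq|\xi|\leq R$,
\begin{equation}\label{eq:G2}
\sum_{i\in T}\sin^2(\xi\cdot w_i)\geq\kappa\min(n,|\xi|^2)\;.
\end{equation}
\end{lemma}

\begin{proof}
The law of large numbers and Markov's inequality give Eq.(\ref{eq:G1}).

Fix $\xi$. Then $\xi\cdot w_i$ is Gaussian with standard deviation
$\sigma=|\xi|/\sqrt n$. Let $0<\eta<1/3$, and call $i$ {\it poor} if
$|\sin(\xi\cdot w_i)|<\eta\min(1,\sigma)$. In that case $\xi\cdot w_i$ lies
within $\frac\pi2\eta\min(1,\sigma)$ of a multiple of $\pi$. A Gaussian
density is unimodal, so the density of $\xi\cdot w_i$ modulo $\pi$ is at most
$1/\pi+1/(\sigma\sqrt{2\pi})$. Hence $i$ is poor with probability at most
$3\eta$. The probability of $n/(4r)$ or more poor indices is at most
$2^n(3\eta)^{n/(4r)}$.

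Choose $2^{O(n)}$ points of the shell $1\leq|\xi|\leq R$ so that every point
of the shell is within $1/n$ of a chosen one. If $\eta$ is a small enough
constant, then with probability $1-o(1)$ each chosen point has fewer than
$n/(4r)$ poor indices. At those points, Eq.(\ref{eq:G2}) holds for all large
$T$ with the constant $\eta^2/(4r)$. Moving $\xi$ by $1/n$ changes the left
side by at most $\sum_i|w_i|/n\leq\sqrt{2d/n}$. It changes
$\min(n,|\xi|^2)$, which is at least 1, by a factor $1+o(1)$. So
$\kappa=\eta^2/(8r)$ works.
\end{proof}

Let $D=\ln(8d)$. For $B\subseteq\R^d$, write $\tilde B=B+[0,2^{-n}]^d$. The
next lemma is the main step.

\begin{lemma}\label{lem:hit}
There is a constant $K$, depending only on $r$, with the following property.
Let $n/(2r)\leq k\leq n$, and let $B\subseteq[-D,D]^d$ be a compact set of
positive volume. Both may depend on $n$, but not on $w$. With probability
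$1-o(1)$, every $T$ with $|T|=k$ satisfies
\begin{equation}\label{eq:hit}
{\rm vol}\{z\in[0,1]^d:(z+V_T)\cap\tilde B=\emptyset\}
\leq\frac{K2^{-k}}{{\rm vol}(B)}+o(1)\;.
\end{equation}
The $o(1)$ terms depend only on $n$ and $r$.
\end{lemma}

\begin{proof}
Let $\psi$ be the density of the sum of two independent uniform points, one
from $B$ and one from $[0,2^{-n}]^d$. It vanishes outside $\tilde B$. Let
$\hat\psi(\xi)=\int\psi(z)e^{i\xi\cdot z}dz$ and $\rho=|\hat\psi|^2$. By
Plancherel's formula,
\begin{equation}\label{eq:rho}
0\leq\rho\leq1\;,\qquad\int\rho\leq\frac{(2\pi)^d}{{\rm vol}(B)}\;.
\end{equation}
Put
\begin{equation}
\phi_T(\xi)=\prod_{i\in T}\cos(\xi\cdot w_i)\;,\qquad
Q_T(\xi)=\sum_{i\in T}(\xi\cdot w_i)^2\;.
\end{equation}
Let $g_T(z)$ be the average of $\psi(z+\sum_{i\in T}s_iw_i)$ over all $2^k$
choices of signs. Let $\gamma_T(z)$ be the average of $\psi(z+Y)$, where $Y$
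is a centered Gaussian vector with covariance form $Q_T$. Their Fourier
transforms are $\hat\psi\phi_T$ and $\hat\psi e^{-Q_T/2}$.

Suppose $G$ holds. Eq.(\ref{eq:G1}), and Eq.(\ref{eq:G2}) for unit vectors,
give $\kappa|\xi|^2\leq Q_T(\xi)\leq2d|\xi|^2$. So the density of $Y$ on
$[-D-1,D+1]^d$ is at least a constant $\gamma_{\min}>0$ depending only on $r$.
It follows that $\gamma_T\geq\gamma_{\min}$ on $[0,1]^d$. But $g_T=0$ on the
set in Eq.(\ref{eq:hit}). The volume of that set is therefore at most
\begin{equation}\label{eq:planch}
\frac{1}{\gamma_{\min}^2}\int(g_T-\gamma_T)^2
=\frac{1}{(2\pi)^d\gamma_{\min}^2}\int\rho\,\big(\phi_T-e^{-Q_T/2}\big)^2\;.
\end{equation}
Since $\cos^2y\leq e^{-\sin^2y}$, Eq.(\ref{eq:G2}) also gives
\begin{equation}\label{eq:decay}
\phi_T(\xi)^2\leq e^{-\kappa\min(n,|\xi|^2)}\qquad(1\leq|\xi|\leq R)\;.
\end{equation}
Three ranges of $\xi$ contribute $o(1)$ to the last integral in
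Eq.(\ref{eq:planch}).
\begin{itemize}
\item For $|\xi|\leq\ln n$, compare the two products factor by factor, using
$|\cos y-e^{-y^2/2}|\leq y^4$. By Eq.(\ref{eq:G1}),
$|\phi_T-e^{-Q_T/2}|\leq(\ln n)^4n^{-1/2}$.
\item For $\ln n<|\xi|\leq n$, the integrand is at most
$4e^{-\kappa\min(n,|\xi|^2)}$.
\item For $|\xi|>R$, the factor of $\hat\psi$ coming from the small cube gives
$\rho\leq\prod_j\min(1,4^{n+1}/\xi_j^2)$. Some $|\xi_j|$ exceeds $R/\sqrt d$,
so the integral is $O(2^{(d+1)n}/R)$.
\end{itemize}
On the remaining range $X=\{n<|\xi|\leq R\}$, the integral of $e^{-Q_T}$ is
$o(1)$. So it is enough to bound
\begin{equation}
Z_T=\int_X\rho\,\phi_T^2\;.
\end{equation}

Let $t=\lceil\kappa n/3\rceil$, and write $Z_T^t$ as an integral over
$(\xi_1,\ldots,\xi_t)\in X^t$. Scan such a tuple from left to right.
{\it Keep} $\xi_l$ if it is at distance at least $n$ from every combination,
with coefficients in $\{-1,0,1\}$, of the vectors kept before it. Let $J$ be
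the set of kept indices; it does not depend on $w$. Every nontrivial
$\{-1,0,1\}$-combination $\zeta$ of kept vectors has $|\zeta|\geq n$, as one
sees from its last nonzero coefficient. Hence
$\E\,e^{2i\zeta\cdot w_1}=e^{-2|\zeta|^2/n}\leq e^{-2n}$.

Expand $\prod_{l\in J}\cos^2(\xi_l\cdot w_1)$ using
$\cos^2y=\frac12+\frac14e^{2iy}+\frac14e^{-2iy}$. The coefficients are
positive and sum to 1, and the trivial combination has coefficient $2^{-|J|}$.
Thus
\begin{equation}
\E\prod_{l\in J}\cos^2(\xi_l\cdot w_1)\leq2^{-|J|}+e^{-2n}\leq2\cdot2^{-|J|}\;.
\end{equation}
Bound the factors with $l\notin J$ by Eq.(\ref{eq:decay}), then drop the
indicator of $G$ and use the independence of the $w_i$. This gives
\begin{equation}
\E\Big[1_G\prod_{l=1}^t\phi_T(\xi_l)^2\Big]\leq2^n\prod_{l=1}^tb_l\;,\qquad
b_l=\begin{cases}2^{-k}&\text{if }l\in J\;,\\
e^{-\kappa n}&\text{if }l\notin J\;.\end{cases}
\end{equation}
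The number $b_l$ depends only on $\xi_1,\ldots,\xi_l$. When
$\xi_1,\ldots,\xi_{l-1}$ are fixed, the values of $\xi_l$ that are not kept
lie in at most $3^t$ balls of radius $n$. So, by Eq.(\ref{eq:rho}),
\begin{equation}
\int_X\rho(\xi_l)\,b_l\,d\xi_l\leq
\mu:=\frac{(2\pi)^d2^{-k}}{{\rm vol}(B)}+3^t(2n)^de^{-\kappa n}\;.
\end{equation}
The last term is $o(1)$ because $\ln3<3$. Integrating over
$\xi_t,\xi_{t-1},\ldots,\xi_1$ in this order yields
$\E[1_GZ_T^t]\leq2^n\mu^t$. By Markov's inequality,
\begin{equation}
\Pr\big(G\text{ and }Z_T>2^{9/\kappa}\mu\big)\leq2^{n-9t/\kappa}\leq2^{-2n}\;.
\end{equation}
There are at most $2^n$ sets $T$. So with probability $1-o(1)$, $G$ holds and
$Z_T\leq2^{9/\kappa}\mu$ for all of them. Insert this in Eq.(\ref{eq:planch}).
\end{proof}

\noindent{\it Proof of Theorem \ref{th:main}(b).}
We may assume that $n$ is large. Let $m=\lfloor n/r\rfloor$ and
$\eps=A2^{-n/r}$, where $A\geq1$ is a constant chosen below. Let
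$B_0=[0,\eps]^d$. For $j=1,\ldots,d$ and either sign, let
\begin{equation}
B_{j,\pm}=\Big\{\zeta:\;4\eps\leq\pm\Lambda(\zeta)\leq5\eps\;,\quad
\frac1{8d}\leq e^{\zeta_l}\leq\frac1{4d}\text{ for all }l\neq j\Big\}\;.
\end{equation}
These are thin layers on the two sides of the surface $\Lambda=0$, in a region
where coordinate $j$ dominates. All $2d+1$ sets lie in $[-D,D]^d$. Since
$0<\partial\Lambda/\partial\zeta_j\leq1$, we have
${\rm vol}(B_{j,\pm})\geq\eps(\ln2)^{d-1}$.

Apply Lemma \ref{lem:hit} to $B_0$ with $k=n-m$, and to each $B_{j,\pm}$ with
$k=m$. In every case $2^{-k}/{\rm vol}(B)=O(1/A)$. Fix $A$ large enough. Then,
with probability $1-o(1)$, the following holds for every $T$ of size $m$, with
complement $S$: the {\it good} points fill at least half of $[0,1]^d$. Here
$z$ is good if $z+V_S$ meets $\tilde B_0$ and $z+V_T$ meets every
$\tilde B_{j,\pm}$.

Fix such a $w$. Take any variable order, and let $T$ be its last $m$ variables.
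Since $V_S=-V_S$ and $2^{-n}\leq\eps$, each good $z$ has a point $u\in V_S$
with $|u-z|_\infty\leq2\eps$. This $u$ comes from a value of $x_S$. The
resulting subfunction tells, for each $v\in V_T$, whether $\Lambda(u+v)\leq0$.

For each pair $(j,\pm)$, there is a $v\in V_T$ such that $u+v$ is within
$3\eps$ of $B_{j,\pm}$ in the maximum norm. The function $\Lambda$ is
1-Lipschitz in that norm. Put $p_l=e^{u_l+v_l-\Lambda(u+v)}$, so that
$\sum_lp_l=1$. Then
\begin{equation}\label{eq:witness}
\eps\leq\pm\Lambda(u+v)\leq8\eps\;,\qquad
\sum_{l\neq j}p_l\leq\frac{e^{11\eps}}4\leq\frac13\;.
\end{equation}

Suppose that a second good point $z'$, with its point $u'\in V_S$, gives the
same subfunction. Put $\delta_l=e^{u'_l-u_l}-1$, and let $j$ be an index where
$\Delta=\max_l|\delta_l|$ is attained. For each of the above $v$,
\begin{equation}
\Lambda(u'+v)=\Lambda(u+v)+\ln(1+p\cdot\delta)\;.
\end{equation}
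If $\delta_j=\Delta$, take the $v$ belonging to $(j,-)$. By
Eq.(\ref{eq:witness}), $p\cdot\delta\geq\Delta/3$. The subfunctions agree, so
$\Lambda(u'+v)\leq0$, and hence $1+\Delta/3\leq e^{8\eps}$. If
$\delta_j=-\Delta$, take the $v$ belonging to $(j,+)$. Now
$p\cdot\delta\leq-\Delta/3$ and $\Lambda(u'+v)>0$, and hence
$1-\Delta/3\geq e^{-8\eps}$.

In both cases $\Delta\leq3(e^{8\eps}-1)$. For large $n$ this gives
$|u-u'|_\infty\leq26\eps$ and $|z-z'|_\infty\leq30\eps$. So the good points
that share one subfunction fit in a cube of side $30\eps$. The number of
subfunctions on $T$ is therefore at least
\begin{equation}
\tfrac12(30\eps)^{-d}=\tfrac12(30A)^{-d}\,2^{(1-1/r)n}\;.
\end{equation}
The order was arbitrary, so this is a lower bound on $\size(f_w)$.

It remains to round the probabilities. For each $x$, the vector $L(x)$ is a
standard Gaussian. Adding a number to every coordinate of $\zeta$ adds the same
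number to $\Lambda(\zeta)$, so $\Lambda(L(x))$ has density at most $\sqrt d$.
With probability $1-o(1)$, then, $|\Lambda(L(x))|\geq4^{-n}$ for all $x$. On
$G$, both $\lambda$ and $\lambda'$ are at least $2^{-O(n)}$. So the quantities
in Eqs.(\ref{eq:star}) and (\ref{eq:chain}) have absolute value at least
$2^{-O(n)}$. Rounding the thresholds and tables to $Cn$ bits, keeping the
tables normalized, changes them by $O(n2^{-Cn})$. For a large constant $C$,
no sign changes.\hfill$\Box$\medskip

The proof shows that almost every $w$ gives a worst case, up to a constant
factor. For $r=2$, $f_w$ is a linear threshold function. With the upper bound
of Ref.\cite{hosaka}, the largest BDD size of such a function, under its best
order, is therefore $\Theta(2^{n/2})$.

There is also a consequence for latent-tree classifiers. Theorem 1 of
Ref.\cite{shih} states that such a classifier, with $N$ variables of at most
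$b$ values each, has an ordered decision diagram of size $O(b^{3N/4})$. Take
our star with $r=5$, and merge its features in triples. This is a latent tree
with $b=8$ and $N=n/3+2$. An 8-way test can be replaced by 7 binary tests, so
every ordered diagram for it has size $\Omega(8^{4N/5})$. The bound of
Ref.\cite{shih} thus needs a restriction on the number of hidden states.

Next we pass to nets of any shape. The {\it treewidth} of a net is that of its
moral graph, in which each node and its parents form a clique. Approximate BDDs
for classifiers of bounded treewidth are studied in Ref.\cite{chubarian}. The
following result is about exact ones, and allows any number of hidden nodes.

\begin{theorem}\label{th:tw}
Fix $k\geq1$. Every classifier with $n$ features, binary nodes and treewidth at
most $k$ has a BDD of size $O(2^{(1-2^{-k-3})n})$. Some such classifiers need
size $\Omega(2^{(1-2^{-k})n})$.
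\end{theorem}

\begin{proof}
For the lower bound, use the star of Theorem \ref{th:main}(b) with $r=2^k$.
Encode $\ul a$ by $k$ mutually adjacent binary nodes, and make them the parents
of $\ul c$ and of every feature. This net has treewidth $k$.

For the upper bound, put $q=2^{k+1}$ and assume $n\geq q+1$. The quantity
$P(\ul c=1,x)-\theta P(x)$ is a sum, over the states of all nodes, of a product
of factors. These are the transition tables, the factor $c-\theta$, and for
each $i$ the indicator that $\ul x_i$ has the value $x_i$. Take a rooted binary
tree decomposition with bags of at most $k+1$ nodes, in which each feature has
its own marked leaf bag containing it. Assign each indicator to its marked
leaf, and every other factor to a bag containing its arguments.

Descend from the root, always to a child with the most marked leaves below it,
until at most $n/(q+1)$ of them remain. The corresponding set $T$ of features
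satisfies $n/(2q+2)\leq|T|\leq n/(q+1)$. The factors inside the subtree we have
reached share with the other factors only nodes of its top bag, and that bag
has at most $q$ joint states. So Lemma \ref{lem:count} applies. Read $x_S$ with
a full decision tree, merge equal subfunctions, and compute each of them by a
full decision tree on $x_T$. The size is $O(2^{n-|T|}+2^{q|T|})$. Both
exponents are at most $n-n/(2q+2)$, and $2q+2\leq2^{k+3}$.
\end{proof}

Finally, we show that for naive Bayes classifiers, much richer diagrams do not
lower the exponent. A {\it DNNF} is a circuit of two-input AND and OR gates
over literals and constants, in which the two subcircuits entering an AND gate
have no variable in common. Up to a constant factor in size, DNNFs include all
BDDs, even if the order may vary from path to path and nondeterministic
branching is allowed.

\begin{theorem}\label{th:dnnf}
For all large $n$ there are positive integers
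$\omega_1,\ldots,\omega_n\leq n2^{n/2}$ and an integer $\tau$ such that every
DNNF for the condition $\omega\cdot x\geq\tau$ has at least
$2^{n/2}/n^{O(1)}$ gates.
\end{theorem}

This condition is defined by a naive Bayes classifier: let the odds of
$\ul x_i=1$ be $e^{\omega_i}$ when $\ul c=1$, and 1 when $\ul c=0$. The proof
uses the rectangle method of Ref.\cite{bova}, with three parts in place of two,
and the exchange argument of Lemma 1 of Ref.\cite{decolnet}. It also uses
Erd\H os's inequality\cite{erdos}: a real linear form with $N$ nonzero
coefficients takes any given value on at most a fraction $N^{-1/2}$ of the
Boolean cube.\medskip

\begin{proof}
Let $m=\lfloor n/2\rfloor$, $M=n2^m$, $t=\lceil2n/\log_2n\rceil$ and
$N=2^{12}$. Choose the $\omega_i$ independently and uniformly from
$\{1,\ldots,M\}$. A {\it fiber} on $S$ is the set of all $y\in Bool^S$ with a
given weight $\sum_{i\in S}\omega_iy_i$. We first find $\omega$ for which all
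fibers on all sets of size $m$ have polynomial size. The same bound then holds
on smaller sets.

Any $\ell+1$ affinely independent points lie in one fiber with probability at
most $M^{-\ell}$, since this event imposes $\ell$ independent linear equations
on $\omega$. So the probability that some fiber has affine dimension at least
$t$ is at most $2^n2^{m(t+1)}M^{-t}\leq2^{m-n}=o(1)$.

For $\ell<t$, call an affinely independent tuple $(y_0,\ldots,y_\ell)$ in
$Bool^S$ {\it exceptional} if some $y\in Bool^S$ is an affine combination of it
with more than $N$ nonzero coefficients. To count these tuples, first choose
$\ell$ coordinates on which the tuple stays affinely independent, in at most
$2^m$ ways. Then choose the entries of $y_0,\ldots,y_\ell,y$ on those
coordinates, in at most $2^{\ell(\ell+2)}$ ways. This determines the
coefficients. At each other coordinate the combination must equal 0 or 1. By
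Erd\H os's inequality, that leaves at most $2^{\ell+1}/32$ choices for the
entries of the tuple there. So each $S$ has at most
\begin{equation}
2^m\,2^{\ell(\ell+2)}\,(2^{\ell+1}/32)^{m-\ell}=2^{\ell m-3m+6\ell}
\end{equation}
exceptional tuples of length $\ell+1$. The probability that some fiber contains
an exceptional tuple is thus at most $t\,2^{n-3m+6t}=o(1)$.

Fix $\omega$ avoiding both events. Every fiber has an affine basis of at most
$t$ points, and each of its points lies in the affine span of at most $N$ basis
points. Such a span holds at most $2^N$ Boolean points, because it projects
injectively to fewer than $N$ coordinates. So every fiber has at most
$U=(2t+2)^N=n^{O(1)}$ points.

By the pigeonhole principle, some $\tau$ has at least $2^n/(nM+1)$
{\it solutions}, meaning inputs with $\omega\cdot x=\tau$. Take a DNNF for
$\omega\cdot x\geq\tau$. Remove its constants. By inserting factors
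$x_i\vee\overline{x_i}$, arrange that the two inputs of each OR gate mention
the same variables, and that the output mentions them all. This multiplies the
size by $O(n)$.

For each solution, choose an accepting tree, which follows one true input of
each OR gate and both inputs of each AND gate. Walk down this tree from the
output for as long as the next gate mentions more than $n/2$ variables. The
walk ends at an AND gate; assign the solution to it. That gate divides the
variables into three sets of size at most $m$: the sets $S_1,S_2$ mentioned by
its two inputs, and the rest.

Let $x,x'$ be solutions assigned to the same gate. Exchange the subtrees of
their accepting trees at its first input. By the DNNF condition, the variables
of $S_1$ occur nowhere else in either tree. So both inputs obtained by
exchanging $x_{S_1}$ and $x'_{S_1}$ are accepted. Their weights are at least
$\tau$ and add up to $2\tau$, so $x_{S_1}$ and $x'_{S_1}$ have equal weight.
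The same holds on $S_2$, and by subtraction on the third set. Hence at most
$U^3$ solutions are assigned to one gate. The modified circuit has at least
$2^n/((nM+1)U^3)$ gates, and the theorem follows.
\end{proof}

The table compares the worst-case sizes, always under the best variable order.
For $r\geq3$, we have proved the exponent $1-1/r$ only for ordered diagrams,
and we leave the case of DNNFs open.

\begin{center}
{\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Bayesian net}&{\bf target}&{\bf earlier bounds}&{\bf this article}\\
\hline
naive Bayes&BDD&$2^{\Omega(n^{1-\eps})}$, $O(2^{n/2})$&$\Theta(2^{n/2})$\\
\hline
naive Bayes&DNNF&$2^{\Omega(\sqrt n)}$, $O(2^{n/2})$&$2^{n/2-O(\log n)}$\\
\hline
$r$-state chain or star&BDD&&$\Theta(2^{(1-1/r)n})$\\
\hline
binary, treewidth $k$&BDD&&$2^{(1-\Theta(2^{-k}))n}$\\
\hline
\end{tabular}}
\end{center}

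\end{document}
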